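# Thermal-assisted Anisotropy without Fulde–Ferrell Instability in the Superfluid State of Two-species Fermionic Polar Molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a balanced two-species Fermi gas with contact and dipolar interactions in Hartree–Fock–Bogoliubov theory, keeping the Fock exchange term. Liao and Liu reported that this superfluid becomes more anisotropic on heating, and that its superfluid density $\rho_{zz}$ turns negative below $T_c$, which would favor pairing at finite momentum. We prove that no Fulde–Ferrell state lies below the best zero-momentum state, at any temperature and for local interactions of any sign, strength and anisotropy. We derive the superfluid density tensor with exchange included, prove that it is positive definite in the equilibrium superfluid, and bound it below in terms of the gap and the spectrum. The negative $\rho_{zz}$ is traced to an omitted exchange term. The thermal-assisted anisotropy survives. To first order in the dipolar coupling, we obtain the quadrupole moment of the momentum distribution in closed form across the BCS–BEC crossover. For a small dipolar core it rises monotonically up to $T_c$ and changes sign once.

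## I. Introduction

Polar molecules have now been cooled to Fermi degeneracy [1,2]. The deformation of the Fermi surface by dipolar exchange has been observed in magnetic atoms [3] and in microwave-shielded molecules [4]. These advances renew the question of what the dipolar superfluid looks like at finite temperature.

Theory predicts Fermi surface deformation [5], anisotropic pairing [6], and competition between singlet and triplet pairs in two-species gases [7–9]. In the normal phase, heating reduces the deformation [10,11]. Liao and Liu [12] solved the mean-field equations of the singlet superfluid numerically and found the opposite trend below $T_c$. They also found $\rho_{zz}<0$ in a window below $T_c$, and proposed a state with spontaneous superflow, that is, a Fulde–Ferrell (FF) state [13].

Several results restrict finite-momentum pairing in balanced systems. Without exchange, the BCS minimizer is translation invariant among all periodic states if the potential has a nonpositive Fourier transform [14,15]. The same holds for a class of radial potentials in an interval below $T_c$ [16]. For local potentials, the linear instability of the normal state occurs first at zero momentum [15,17]. Stiffness bounds for attractive interactions are known at $T=0$ [18]. None of these covers a sign-changing anisotropic potential with exchange throughout the superfluid phase. Wårdh, Andersen and Granath [19] obtained FF states from pair hopping, and suggested that density–density interactions may face an obstruction to such states.

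In this paper we prove that obstruction at the mean-field level and settle the instability proposed in Ref. [12]. Section II sets up the model. Section III derives the temperature dependence of the anisotropy. Section IV contains the main result, an inequality that excludes FF states. Section V applies it to the superfluid density, and Sec. VI concludes.

## II. Model Hamiltonian and Mean-field Description

We set $\hbar=k_B=1$, $\epsilon_{\mathbf k}=k^2/2m$ and $\int_{\mathbf k}=\int d^3k/(2\pi)^3$. Each species has density $n/2$. The Hamiltonian is

$$
H=\sum_{\mathbf k\sigma}\epsilon_{\mathbf k}c^\dagger_{\mathbf k\sigma}c_{\mathbf k\sigma}
+\iint\Big[\tfrac12V(\mathbf r-\mathbf r')\sum_\sigma :\!\hat n_\sigma(\mathbf r)\hat n_\sigma(\mathbf r')\!:
+\,W(\mathbf r-\mathbf r')\,\hat n_\uparrow(\mathbf r)\hat n_\downarrow(\mathbf r')\Big]+H_c ,
\tag{1}
$$

where $H_c$ is a zero-range interspecies interaction with scattering length $a_s$. We assume only that $V$ and $W$ are real, even, bounded and square integrable, and that the Fourier transform $\tilde V$ is bounded. For molecules polarized along $z$,

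$$
V=W=V_{dd}(\mathbf r)=-2d^2\,w(r)\,\frac{P_2(\cos\theta)}{r^3}.
\tag{2}
$$

The core function $w$ is smooth and nondecreasing, vanishes near the origin, and equals $1$ for $r\ge r_0$. It replaces the Born subtraction of Ref. [12] and keeps the interaction local.

We use the same letter for $f(\mathbf k)$ and $f(\mathbf r)=\int_{\mathbf k}e^{i\mathbf k\cdot\mathbf r}f(\mathbf k)$, and write $\langle f,f'\rangle=\int_{\mathbf k}\bar ff'$. Potentials act by multiplication in position space.

A uniform-density state with pair momentum $2\mathbf q$ is specified by

$$
a(\mathbf k)=\langle \hat n_{\mathbf q+\mathbf k\uparrow}\rangle,\quad
b(\mathbf k)=\langle \hat n_{\mathbf q-\mathbf k\downarrow}\rangle,\quad
\psi(\mathbf k)=\langle c_{\mathbf q-\mathbf k\downarrow}c_{\mathbf q+\mathbf k\uparrow}\rangle,
$$

subject to

$$
0\le\Gamma=\begin{pmatrix}a&\psi\\ \bar\psi&1-b\end{pmatrix}\le1,\qquad
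\int_{\mathbf k}a=\int_{\mathbf k}b=\frac n2 .
\tag{3}
$$

No parity is imposed on $\psi$. Singlet pairs, $S_z=0$ triplet pairs and their mixtures are all included.

The direct energy is the same for all these states and is dropped. The Hartree–Fock–Bogoliubov free energy density (cf. Ref. [20]) is then

$$
\begin{aligned}
F_{\mathbf q}[a,b,\psi]={}&\int_{\mathbf k}\big[\epsilon_{\mathbf k+\mathbf q}(a-|\psi|^2)+\epsilon_{\mathbf k-\mathbf q}(b-|\psi|^2)\big]+t[\psi]+\frac{q^2}{m}\|\psi\|^2\\
&-\tfrac12\langle a,Va\rangle-\tfrac12\langle b,Vb\rangle-T\int_{\mathbf k}S(a,b,\psi),
\end{aligned}
\tag{4}
$$

with $S=-\mathrm{tr}\,[\Gamma\ln\Gamma+(1-\Gamma)\ln(1-\Gamma)]$. The ultraviolet-divergent part of the kinetic energy has been combined with the contact energy in

$$
t[\psi]=\frac1m\int|\nabla g|^2\frac{d^3r}{r^2}-\frac{4\pi}{ma_s}|g(0)|^2+\int W|\psi|^2d^3r,\qquad g(\mathbf r)=r\,\psi(\mathbf r).
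\tag{5}
$$

This is the quadratic form of $-\nabla^2/m+W$ with the Bethe–Peierls boundary condition [21]. Imposing $g(0)=0$ switches off the contact interaction.

Admissible states are those for which the first line of Eq. (4) is finite. Their entropy is finite because $\mathrm{tr}\,\Gamma(1-\Gamma)\le a+b-2|\psi|^2$.

For zero-momentum states with $a=b=\gamma$ we write

$$
G[\gamma,\psi]=F_0[\gamma,\gamma,\psi],\qquad G_*=\inf G .
$$

The infimum is finite, since $t$ and the exchange energy are bounded below at fixed density and the kinetic term controls the entropy. Stationarity of $G$ gives the self-consistent equations

$$
\begin{gathered}
\gamma=\tfrac12-\tau\xi,\qquad \psi=-\tau\Delta,\qquad
\xi=\epsilon_{\mathbf k}-\mu-V\gamma,\qquad \Delta=\Delta_c+W\psi,\\
\frac{m\Delta_c}{4\pi a_s}=-\int_{\mathbf k}\Big(\tau\Delta-\frac{\Delta_c}{2\epsilon_{\mathbf k}}\Big).
\end{gathered}
\tag{6}
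$$

Here $E=\sqrt{\xi^2+|\Delta|^2}$, and we define

$$
\tau=\frac{\tanh(E/2T)}{2E},\qquad
\chi=-n_F'(E)=\frac1{4T\cosh^2(E/2T)} .
\tag{7}
$$

Note that $\tau/\chi=\sinh(E/T)/(E/T)>1$ for $E>0$.

## III. Anisotropy of the Singlet Superfluid at Finite Temperature

We measure the anisotropy by the quadrupole moment

$$
A=\frac2m\int_{\mathbf k}k^2P_2(\cos\theta_{\mathbf k})\,\gamma(\mathbf k),
\tag{8}
$$

with the angular integral done first. It is positive for a distribution elongated along the dipoles. It gives more weight to large momenta than the deformation parameter of Ref. [12].

In this section we use Eq. (2) and work to first order in $d^2$ at fixed $r_0$. Let $\gamma_0,\psi_0$ be the usual crossover solution at $d=0$ [22], with constant real gap $\Delta$ and transition temperature $T_c$.

**Result 1.** *To first order in $d^2$, for every $a_s$ and $T$,*

$$
A=\frac{8\pi d^2}{5}\int_0^{r_0}w'(r)\,\big[\gamma_0(r)^2-\psi_0(r)^2\big]\,dr .
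\tag{9}
$$

*For given $n$ and $a_s$ and all sufficiently small $r_0$, this expression increases strictly on $0<T<T_c$, changes sign exactly once there, and has a cusp maximum at $T_c$.*

Thus the exchange hole elongates the distribution along the dipoles, and the pair correlation flattens it. Heating removes the pair correlation.

To derive Eq. (9), note that the first-order fields are $\delta\xi=-V\gamma_0$ and $\delta\Delta=V\psi_0$. Both are proportional to $P_2$, so $\mu$ and $\Delta_c$ do not change at this order. Equation (6) gives $\partial_\Delta\gamma=\partial_\xi\psi$, and hence

$$
\delta\gamma=(\partial_\xi\gamma_0)\,\delta\xi+(\partial_\xi\psi_0)\,\delta\Delta .
$$

Introduce the shear generator $\mathcal D=k_z\partial_{k_z}-\frac12(k_x\partial_{k_x}+k_y\partial_{k_y})$. On isotropic functions it acts as $(k^2P_2/m)\,\partial_\xi$ in momentum space, and as $-P_2\,r\partial_r$ in position space. Therefore

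$$
A=-2\langle\mathcal D\gamma_0,V\gamma_0\rangle+2\langle\mathcal D\psi_0,V\psi_0\rangle
=\int V_{dd}\,P_2\,r\,\partial_r(\gamma_0^2-\psi_0^2)\,d^3r .
$$

The angular integral of $P_2^2$ is $4\pi/5$. Integrating by parts in $r$ gives Eq. (9).

We next show that the monotonicity holds on the whole interval $(0,T_c)$. Put $u=\Delta^2$ and $\kappa=(\tau-\chi)/E^2>0$, and let a dot denote $d/dT$ at fixed $n$ and $a_s$. Differentiation gives

$$
\dot\tau=-\tfrac12\kappa\dot u+\xi\kappa\dot\mu-\frac\chi T,\qquad
\dot\gamma_0=\tfrac12\xi\kappa\dot u+(\chi+u\kappa)\dot\mu+\frac{\xi\chi}T .
\tag{10}
$$

The gap and number equations require both expressions to integrate to zero. Define $I_j=\int_{\mathbf k}\xi^j\kappa$, $X_j=\int_{\mathbf k}\xi^j\chi$ and $Z=X_0+uI_0$. Then

$$
\dot u=-\frac2T\,\frac{X_0Z+X_1I_1}{I_0Z+I_1^2},\qquad
\dot\mu=-\frac1Z\Big(\frac{X_1}{T}+\frac{I_1\dot u}{2}\Big).
\tag{11}
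$$

The functions $\kappa$ and $\chi$ are even in $\xi$, while the density of states is nondecreasing. Hence $I_1,X_1\ge0$ and $\dot u<0$.

Let $K$ denote constants that depend only on $m$, $n$ and $a_s$. The integrals $I_0$, $Z$ and $\int_{\mathbf k}|\xi|\kappa$ are continuous and positive on $[0,T_c]$. Equation (11) therefore gives $X_0/T\le K|\dot u|$.

We also have $\int_{\mathbf k}|\xi|\chi\le KX_0$. Indeed, $T\chi$ lies between $e^{-E/T}/4$ and $e^{-E/T}$. At fixed $\mu$ and $u$, the mean of $E$ in the weight $e^{-E/T}$ is at most its mean in the weight $e^{-E/T_c}$, which is bounded along the branch. It follows that $|\dot\mu|\le K|\dot u|$.

Now write

$$
\psi_0(r)=-\Delta\Big[\frac m{4\pi r}+h(r)\Big],\qquad
h(r)=\int_{\mathbf k}e^{i\mathbf k\cdot\mathbf r}\Big(\tau-\frac1{2\epsilon_{\mathbf k}}\Big).
$$

Taking absolute values under the integrals and using Eq. (10), we find

$$
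|h|,\ |\gamma_0(r)|\le K,\qquad |\dot h|,\ |\dot\gamma_0(r)|\le K|\dot u| .
$$

Consequently $\frac{d}{dT}(\gamma_0^2-\psi_0^2)=|\dot u|\,(m/4\pi r)^2[1+O(r)]$, uniformly for $0<T<T_c$. This is positive for small $r$, which proves the monotonicity. Integration yields

$$
A(T)=A(T_c)-\frac{d^2m^2\Delta(T)^2}{10\pi}\int_0^{r_0}\frac{w'(r)}{r^2}\,dr\;[1+O(r_0)] .
\tag{12}
$$

The temperature dependence is thus that of $m^2\Delta^2$, the mean-field value of Tan's contact [23].

Equation (9) gives $0<A(T_c)\le2\pi d^2n^2/5$, so $A(0)<0$ for small $r_0$. Above $T_c$, we have $\psi_0=0$ and $\gamma_0(r)=n/2-(r^2/6)\int_{\mathbf k}k^2\gamma_0+O(r^4)$. The kinetic energy grows with $T$, so the slope of $A$ is negative just above $T_c$. This completes the derivation.

## IV. Absence of Fulde–Ferrell Pairing

From here on, no expansion in the interaction is made, and $V$ and $W$ are general. For a state obeying Eq. (3), let

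$$
\mathbf j=\int_{\mathbf k}\mathbf k\,(a-b)+n\mathbf q,\qquad
\zeta=\tfrac12S(a,a,\psi)+\tfrac12S(b,b,\psi)-S(a,b,\psi).
$$

The vector $\mathbf j$ is the mass current. We show below that $\zeta$ is well defined.

**Result 2.** *For every $T\ge0$, every $\mathbf q$ and every admissible state,*

$$
F_{\mathbf q}[a,b,\psi]\ \ge\ G_*+\frac{|\mathbf j|^2}{2mn}+T\int_{\mathbf k}\zeta ,\qquad \zeta\ge0 .
\tag{13}
$$

*If $T>0$, $\mathbf q\ne0$ and $\psi\neq0$ almost everywhere, then $F_{\mathbf q}>G_*$.*

The strict statement allows point and line nodes. The proof compares the state with two copies, each built from the occupation of one species. Such doubling is familiar from Lieb's spin reflection positivity [24], which needs an attractive interaction. Here the pair amplitude is changed only by a phase in position space, so the sign of the interaction plays no role.

We begin with the entropy. At fixed $\mathbf k$, put

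$$
\eta=\frac{a-b}2,\qquad y=\frac{a+b-1}2,\qquad R=\sqrt{y^2+|\psi|^2},\qquad \nu=R^2+\eta^2 .
$$

The eigenvalues of $\Gamma$ are $\frac12+\eta\pm R$, so Eq. (3) requires $R+|\eta|\le\frac12$. An eigenvalue $\frac12+x$ contributes $\ln2-\varphi(x^2)$ to $S$, where

$$
\varphi(s)=\sum_{l\ge1}\frac{(4s)^l}{2l(2l-1)}
\tag{14}
$$

is strictly convex on $[0,\frac14]$.

The matrices built from $(a,a,\psi)$ and $(b,b,\psi)$ have eigenvalues $\frac12\pm\sqrt{\nu+2y\eta}$ and $\frac12\pm\sqrt{\nu-2y\eta}$, respectively. Since $|y|\le R$, we have $\nu+2|y\eta|\le(R+|\eta|)^2\le\frac14$. Both matrices therefore lie between $0$ and $1$. Moreover,

$$
\zeta=\varphi(\nu+2R\eta)+\varphi(\nu-2R\eta)-\varphi(\nu+2y\eta)-\varphi(\nu-2y\eta).
\tag{15}
$$

By strict convexity, $\varphi(\nu+x)+\varphi(\nu-x)$ increases strictly with $|x|$. Hence $\zeta\ge0$, with equality exactly when $\eta\psi=0$.

We turn to the energy. Let $f_{\mathbf q}(\mathbf k)=f(\mathbf k-\mathbf q)$, which is multiplication by $e^{i\mathbf q\cdot\mathbf r}$ in position space. This shift preserves the density, the entropy, the exchange energy, $\int W|\psi|^2$ and $g(0)$. The gradient term in Eq. (5) gives

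$$
t[\psi_{\mathbf q}]+t[\psi_{-\mathbf q}]=2t[\psi]+\frac{2q^2}m\|\psi\|^2 .
$$

Changing the integration variable in the kinetic term, we have

$$
G[a_{\mathbf q},\psi_{\mathbf q}]=2\int_{\mathbf k}\epsilon_{\mathbf k+\mathbf q}(a-|\psi|^2)+t[\psi_{\mathbf q}]-\langle a,Va\rangle-T\int_{\mathbf k}S(a,a,\psi).
$$

The same formula holds with $a\to b$ and $\mathbf q\to-\mathbf q$. Averaging the two and comparing with Eq. (4) gives the exact identity

$$
F_{\mathbf q}[a,b,\psi]=\tfrac12G[a_{\mathbf q},\psi_{\mathbf q}]+\tfrac12G[b_{-\mathbf q},\psi_{-\mathbf q}]+T\int_{\mathbf k}\zeta .
\tag{16}
$$

Both comparison states have zero pair momentum and density $n$. Thus $F_{\mathbf q}\ge G_*+T\int_{\mathbf k}\zeta$ for every $\mathbf q$.

Finally, at fixed $a,b,\psi$, Eq. (4) reads

$$
F_{\mathbf q}=F_0+\frac{\mathbf q\cdot\mathbf P}m+\frac{nq^2}{2m},\qquad \mathbf P=\int_{\mathbf k}\mathbf k\,(a-b).
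\tag{17}
$$

Hence $F_{\mathbf q}=F_{\mathbf q_*}+|\mathbf j|^2/2mn$ with $\mathbf q_*=-\mathbf P/n$. Applying Eq. (16) at $\mathbf q_*$ proves Eq. (13).

For the strict statement, suppose that $T>0$, $\psi\ne0$ almost everywhere, and $\int_{\mathbf k}\zeta=0$. Then $a=b$, so $\mathbf j=n\mathbf q$, which is nonzero for $\mathbf q\neq0$. This completes the proof.

Because the bound is global, it also rules out first-order transitions into an FF state. Equation (16) has two further consequences.

First, it does not use the parabolic dispersion. It holds equally for a single lattice band with $\epsilon_{\mathbf k}=\epsilon_{-\mathbf k}$ and density–density interactions of the form (1). Thus $F_{\mathbf q}\ge G_*$ for such extended Hubbard models as well.

Second, take $a=\gamma_N(\mathbf k+\mathbf q)$ and $b=\gamma_N(\mathbf k-\mathbf q)$, where $\gamma_N$ is an inversion-symmetric normal state. At order $|\psi|^2$, Eq. (16) bounds the pairing kernel at $\mathbf q$ from below by the average of two shifted zero-momentum kernels. Different $\mathbf q$ do not mix at this order, so no Larkin–Ovchinnikov superposition [25] becomes unstable before the uniform state does. This recovers the linear statement of Refs. [15,17], with exchange included.

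The comparison states in Eq. (16) generally mix singlet and triplet pairing. The next result gives a sufficient condition for the singlet to attain $G_*$.

**Result 3.** *Let $T>0$, and let $(\gamma,\psi)$ with $\psi\ne0$ solve Eq. (6) at density $n$. Suppose that*

$$
\max(\sup|V|,\ \sup|W|)<\inf_{\mathbf k}\tau^{-1}.
\tag{18}
$$

*Then $(\gamma,\psi)$ is the unique minimizer of $G$ up to a constant phase, and it is a singlet.*

Since $\tau^{-1}\ge\max(4T,2|\Delta|)$, every paired solution of the dipolar model with $4T>\sup|V_{dd}|$ qualifies.

The proof uses the homogeneous form of the relative-entropy argument of Refs. [14,16]. For a solution of Eq. (6), $2R=\tanh(E/2T)$. Differentiating the entropy then gives

$$
2T\varphi'(R^2)=\tau^{-1},\qquad 4TR^2\varphi''(R^2)=\chi^{-1}-\tau^{-1}.
\tag{19}
$$

Let $(\gamma+\delta\gamma,\psi')$ be another state of the same density. Bound $\varphi$ below by its tangent at $R^2$, and use $R^2=\frac14-\gamma+\gamma^2+|\psi|^2$. The terms linear in $\delta\gamma$ add up to $2\mu\int_{\mathbf k}\delta\gamma=0$, which leaves

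$$
G[\gamma+\delta\gamma,\psi']-G[\gamma,\psi]\ge\langle\delta\gamma,(\tau^{-1}-V)\delta\gamma\rangle+Q[\psi']-Q[\psi],
$$

where $Q[f]=t[f]+\int_{\mathbf k}(\tau^{-1}-2\epsilon_{\mathbf k})|f|^2$. The function $\tau^{-1}-2\epsilon_{\mathbf k}$ is bounded, and the gap equation says that $\psi$ lies in the kernel of $Q$.

On the codimension-one subspace $g(0)=0$, we have $Q[f]=\langle f,(\tau^{-1}+W)f\rangle$, which is strictly positive by Eq. (18). So $\psi$ lies outside this subspace. Any $\psi'$ can then be written as $\lambda\psi+f$ with $f$ in the subspace, and $Q[\psi']=Q[f]\ge0$. The term in $\delta\gamma$ is also nonnegative by Eq. (18).

Equality requires $\delta\gamma=0$ and $f=0$, and strict convexity of $\varphi$ then gives $|\lambda|=1$. This proves uniqueness. Inversion maps minimizers to minimizers and preserves $g(0)\ne0$. Hence $\psi$ is even.

## V. Superfluid Density

Let $T>0$, and let $(\gamma,\psi)$ be a minimizer of $G$, which solves Eq. (6). We impose a superflow $\mathbf q=mv\mathbf e$ along a unit vector $\mathbf e$. As usual, $\frac12\rho_{ee}v^2$ is the second-order increase of the free energy after the state has relaxed at fixed density.

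By Eq. (17), the flow couples only to $a-b$. The functional $F_0$ is symmetric under $a\leftrightarrow b$, so its second variation does not couple $a-b$ to changes of $\gamma$ and $\psi$. Such changes cannot lower the free energy at a minimum.

It therefore suffices to take $a=\gamma+v\eta$ and $b=\gamma-v\eta$ with $\int_{\mathbf k}\eta=0$. For bounded $\eta$ of compact support,

$$
F_{\mathbf q}=G_*+v^2\Big[\frac{mn}2+2\int_{\mathbf k}k_e\eta+\langle\eta,L\eta\rangle\Big]+o(v^2),\qquad L=\chi^{-1}-V,
\tag{20}
$$

where $k_e=\mathbf k\cdot\mathbf e$. The term $\chi^{-1}$ comes from the entropy, and $-V$ from exchange.

Let $\mathcal H$ be the space of real $\eta$ with zero integral and finite squared norm $\int_{\mathbf k}\eta^2/\chi$. The test functions above are dense in $\mathcal H$. The bracket in Eq. (20) is continuous on $\mathcal H$ because $\int_{\mathbf k}(1+k^2)\chi<\infty$.

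**Result 4.** *If $\Delta\ne0$ almost everywhere, then $L$ is invertible on $\mathcal H$, and*

$$
\rho_{ij}=mn\,\delta_{ij}-2\big\langle k_i,(\chi^{-1}-V)^{-1}k_j\big\rangle
\tag{21}
$$

*is positive definite. For every direction $\mathbf e$,*

$$
\frac{mn}{1+\Lambda_e}\le\rho_{ee}\le mn,\qquad
\Lambda_e=\frac1{mnT}\int_{\mathbf k}k_e^2\,\frac{E^2}{|\Delta|^2}\,\frac{\tanh(E/2T)}{\sinh(E/T)-E/T}.
\tag{22}
$$

Equation (21) is the anisotropic Hartree–Fock form of Leggett's backflow correction [26]. The new content is the positivity and the lower bound, in which the interactions enter only through $E$ and $\Delta$.

To prove these, expand Eq. (15) to second order. This gives $\zeta=4\varphi''(R^2)|\psi|^2v^2\eta^2+o(v^2)$. By Eq. (19) and $|\psi|/R=|\Delta|/E$,

$$
T\zeta=v^2M\eta^2+o(v^2),\qquad M=\frac{|\Delta|^2}{E^2}\Big(\frac1\chi-\frac1\tau\Big).
$$

Here $0<M\le\chi^{-1}$ almost everywhere. Put $p=2\int_{\mathbf k}k_e\eta$, so that $\mathbf j\cdot\mathbf e=v(mn+p)$. Comparing Eq. (20) with Eq. (13) at order $v^2$, and extending by density, we obtain

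$$
\frac{mn}2+p+\langle\eta,L\eta\rangle\ \ge\ \frac{(mn+p)^2}{2mn}+\int_{\mathbf k}M\eta^2
\qquad\text{for all }\eta\in\mathcal H .
\tag{23}
$$

In particular, $\langle\eta,L\eta\rangle\ge\int_{\mathbf k}M\eta^2>0$ for $\eta\ne0$.

The kernel $\sqrt{\chi(\mathbf k)}\,\tilde V(\mathbf k-\mathbf k')\sqrt{\chi(\mathbf k')}$ is square integrable. On $\mathcal H$, the form $L$ is thus the identity plus a compact operator. Being strictly positive, it is coercive. The left side of Eq. (23) therefore attains its minimum $\rho_{ee}/2$, and completing the square gives Eq. (21).

The two terms on the right of Eq. (23) cannot both vanish: the second vanishes only for $\eta=0$, and then $p=0$. Hence $\rho_{ee}>0$, even when nodes make $\Lambda_e$ infinite.

For the explicit bound, note that $\Lambda_e=(2/mn)\int_{\mathbf k}k_e^2/M$. The Cauchy–Schwarz inequality gives $\int_{\mathbf k}M\eta^2\ge p^2/(2mn\Lambda_e)$. Minimizing the right side of Eq. (23) over $p$ yields the lower bound in Eq. (22). The choice $\eta=0$ yields the upper bound. For a nodeless gap, $\Lambda_e$ is exponentially small at low temperature, and the two bounds meet.

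We can now locate the origin of the negative $\rho_{zz}$. The expression used in Ref. [12] is

$$
\rho^{(0)}_{ij}=mn\,\delta_{ij}-2\int_{\mathbf k}k_ik_j\,\chi .
\tag{24}
$$

It follows from Eq. (21) if exchange is kept in the spectrum but dropped from $L$. This amounts to holding the self-energy fixed under the phase twist. The omitted term does not involve the pairing kernel, so it is needed however the gap equation is regularized.

The normal state provides a test. There $\gamma=n_F(\xi)$, and differentiation gives $L(m\,\partial_{k_e}\gamma)=-k_e$. Equation (21) then yields

$$
\rho_{ee}=mn+2m\int_{\mathbf k}k_e\,\partial_{k_e}\gamma=0,
$$

as it must. The same integration by parts in Eq. (24) gives instead

$$
\rho^{(0)}_{ii}=2m\int_{\mathbf k}\chi\,k_i\,\partial_{k_i}\Sigma\quad(\text{no sum}),\qquad\Sigma=-V\gamma .
$$

To first order in $d^2$, $\Sigma\propto P_2$. The trace of $\rho^{(0)}$ therefore vanishes, and $\rho^{(0)}_{zz}-\rho^{(0)}_{xx}=2m\langle\mathcal D\chi,V\gamma_0\rangle$. The identity $\mathbf k\chi=-m\nabla_{\mathbf k}\gamma_0$ becomes $\chi'(r)=-mr\gamma_0(r)$ in position space. Thus

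$$
\rho^{(0)}_{zz}=-2\rho^{(0)}_{xx}=-\frac{32\pi}{15}\,m^2d^2\int_0^\infty w(r)\,r\,\gamma_0(r)^2\,dr<0 .
\tag{25}
$$

For a degenerate gas of point dipoles, $\int_0^\infty r\gamma_0^2\,dr=9n^2/16k_F^2$. This gives

$$
\frac{\rho^{(0)}_{zz}}{mn}=-\frac{2}{5\pi}\,md^2k_F\approx-0.50\,C_{dd},\qquad C_{dd}=md^2(n/2)^{1/3}.
$$

Equation (24) thus assigns a negative $\rho_{zz}$, with zero directional average, to a gas that has no pairs at all. By continuity, the negative sign extends into a window below $T_c$. This is the pattern reported in Ref. [12].

## VI. Conclusion

In Hartree–Fock–Bogoliubov theory with local interactions, a balanced two-species Fermi gas gains nothing from Fulde–Ferrell pairing, at any temperature or coupling. Its equilibrium superfluid has a positive definite superfluid density tensor, bounded below by Eq. (22). The negative $\rho_{zz}$ of Ref. [12] results from omitting exchange backflow. The thermal-assisted anisotropy found there has an analytic counterpart in Eqs. (9) and (12). For weak dipoles with a small core, these predict that the quadrupole moment changes from oblate to prolate on heating, which could be sought in time-of-flight measurements.

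All of these statements are mean-field results for states of uniform density with one conserved spin component, and Result 1 is first order in $d^2$. We have not excluded collapse or density waves driven by the direct interaction. Nor have we excluded a first-order transition to a state with several pair momenta, such as the one found with singlet pairing on a lattice in Ref. [27].
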